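\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IMG}{\operatorname{IMG}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Hyperbolicity and contraction for Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Thurston maps have Gromov hyperbolic selfsimilarity
complexes. They are exactly the maps whose iterated monodromy groups
are contracting, and they are characterized by the absence of two
explicit obstructions. The proof rests on two general results. A
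finitely generated selfsimilar group with a hyperbolic selfsimilarity
complex is contracting, which is the converse of a theorem of
Nekrashevych. Every Thurston map is contracting relative to a finite
family of subsurface groups, which extends a theorem of Bartholdi and
Dudko to maps with Levy cycles. It follows that graph hyperbolicity of
finite subdivision rules on the sphere is decidable. This answers a
question of Floyd, Parry and Pilgrim.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Expanding dynamical systems often appear at infinity of negatively
curved spaces. The simplest instance is angle doubling. Cut the circle
into $2^n$ equal arcs for every $n$, and join each arc to its two
neighbors and its two halves. The resulting graph is quasi-isometric to
the hyperbolic plane, and the circle is recovered as its boundary.
Nekrashevych \cite{N1,N} found the general form of this construction.
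Every finitely generated selfsimilar group has a \emph{selfsimilarity
complex}. If the group is contracting, then the complex is Gromov
hyperbolic, and its boundary carries the limit dynamical system of the
group.

A Thurston map $f$ determines a virtual endomorphism $\phi_f$ of its
orbifold fundamental group. It also determines a selfsimilar quotient
of that group, the iterated monodromy group $\IMG(f)$. Floyd, Parry and
Pilgrim \cite{FPP} compared notions of expansion in the case that $f$
is the subdivision map of a finite subdivision rule $\cR$. They showed
that the selfsimilarity complex is quasi-isometric to the \emph{fat
path subdivision graph}, which records the adjacency and nesting of the
tiles of $\cR$. When this graph is hyperbolic, $\cR$ is called
\emph{graph hyperbolic}. Using work of Rushton \cite{R}, they proved
that contraction of $\phi_f$ implies graph hyperbolicity, and they
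showed by example that the converse is false. Their paper ends with
four questions. For each of the two properties, they ask whether it can
be decided by an algorithm and whether its failure forces a Levy curve.

The questions about $\phi_f$ were settled by Bartholdi and Dudko
\cite{BD}, following earlier work of Ha\"issinsky and Pilgrim
\cite{HP}. Apart from quotients of torus endomorphisms, $\phi_f$ is
contracting if and only if $f$ has no Levy cycle, and this is
decidable. It follows that failure of graph hyperbolicity also forces a
Levy curve. Park \cite{Pa} gave a combinatorial method for finding Levy
cycles of subdivision maps. These results do not say what happens once
a Levy curve is present, and then both behaviors occur
\cite[\S\S 7, 9]{FPP}. To our knowledge, neither the Thurston maps with
hyperbolic selfsimilarity complexes nor those with contracting iterated
monodromy groups have been characterized, and the decidability of graph
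hyperbolicity has remained open.

This paper solves these three problems. Call a Levy curve
\emph{unbounded} if one of its iterated lifts is homotopically
nontrivial and periodic up to isotopy with degree at least $2$. Call a
periodic subsurface a \emph{saddle} if its return map is a quotient of
a noninvertible torus endomorphism with an eigenvalue inside the unit
circle. Precise definitions are in \S\ref{sec:defns}.\medskip

\noindent{\bf Theorem~\ref{thm:main}:} {\em The following are
equivalent for a Thurston map $f$.
\begin{enumerate}
\item The selfsimilarity complex of $f$ is Gromov hyperbolic.
\item The group $\IMG(f)$ is contracting.
\item The map $f$ has no unbounded Levy curve and no saddle.
\end{enumerate}}\medskip

The remaining sections are arranged as follows.

\S\ref{sec:selfsim} proves that (1) implies (2). The sphere plays no
role here, and the group is not assumed to be finite-state or level
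transitive.\medskip

\noindent{\bf Theorem~\ref{thm:converse}:} {\em A finitely generated
selfsimilar group is contracting if and only if its selfsimilarity
complex is Gromov hyperbolic.}\medskip

\S\ref{sec:levy} studies subsurfaces which are periodic with degree
$1$, called Levy subsurfaces. It shows that a loop which lifts to a
loop forever at a fixed point eventually either becomes trivial or
falls into one of them.

\S\ref{sec:relative} shows that Levy subsurfaces and saddles account
for all failure of contraction. The proof uses decomposition along a
multicurve, as in \cite{Pi,SY,BD}. The theorems of Bartholdi--Dudko and
Selinger--Yampolsky describe the pieces. The new step is to control
paths which cross from piece to piece arbitrarily often.\medskip

\noindent{\bf Theorem~\ref{thm:relative}:} {\em Every Thurston map is
contracting relative to a finite family of subgroups. Each of them is
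the group of a marked point outside the critical cycles, or lies over a
Levy subsurface, or lies over a saddle.}\medskip

\S\ref{sec:main} proves Theorem~\ref{thm:main}. Subdivision maps have
no saddles, so a finite subdivision rule is graph hyperbolic exactly
when it has no unbounded Levy curve (Corollary~\ref{cor:fsr}).

\S\ref{sec:algo} answers the second question of
\cite[\S 9]{FPP}.\medskip

\noindent{\bf Theorem~\ref{thm:algo}:} {\em There is an algorithm which
decides whether a Thurston map satisfies the conditions of
Theorem~\ref{thm:main}. In particular, graph hyperbolicity is decidable
for finite subdivision rules whose subdivision maps are Thurston
maps.}\medskip

We obtain no bound on its running time. For general automaton groups, a
theorem of Bartholdi and Mitrofanov \cite{BM} implies that no such
algorithm exists (Proposition~\ref{prop:undec}).

\section{Basic definitions}\label{sec:defns}

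\emph{Selfsimilar groups.} Let $A$ be a finite alphabet, and let $A^*$
and $A^\omega$ be the sets of finite and right-infinite words. A
\emph{selfsimilar group} is a group $G$ of length-preserving
permutations of $A^*$ such that for all $g\in G$ and $v\in A^*$ there
is an element $g|_v\in G$, the \emph{section} of $g$ at $v$, with
$g(vw)=g(v)\,g|_v(w)$ for all $w$. Thus the action is faithful by
definition. We have $(gh)|_v=g|_{h(v)}h|_v$, and $G$ acts on $A^\omega$
by homeomorphisms.

The group is \emph{contracting} if some finite set contains, for every
$g\in G$, the sections $g|_v$ at all sufficiently long words $v$. It is
enough to consider words whose lengths are multiples of a fixed
integer.

Given a finite generating set, the \emph{selfsimilarity complex}
$\Sigma$ is the graph with vertex set $A^*$, a horizontal edge from $w$
to $s(w)$ for every generator $s$, and a vertical edge from $w$ to $xw$
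for every $x\in A$.

The following observation will be used twice.

\begin{lemma}\label{lemma:orbits}
A permutation group with $m$ generators whose orbits have at most $b$
points has order at most $(b!)^{(b!)^m}$.
\end{lemma}

\begin{proof}
The group has at most $(b!)^m$ homomorphisms to the symmetric group on
$b$ letters, and their kernels have trivial intersection.
\end{proof}

\emph{Thurston maps.} A Thurston map is an orientation-preserving
branched covering $f\colon S^2\to S^2$ of degree at least $2$, together
with a finite \emph{marked set} $P$ which contains the critical values
and satisfies $f(P)\subseteq P$. Isotopies are relative to $P$. A
\emph{critical cycle} is a periodic orbit containing a critical point.
If $|P|=2$, then $f$ is equivalent to a power map and our results are
immediate, so we assume that $|P|\ge3$. We take all maps, curves,
graphs and subsurfaces to be piecewise linear, except for the expanding
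models in \S\ref{sec:relative}. Set $X=S^2\setminus P$ and
$\pi=\pi_1(X,p)$, with loops composed from right to left.

\emph{The iterated monodromy group.} Let $A=f^{-1}(p)$, and choose a
\emph{connecting path} in $X$ from $p$ to each $x\in A$. If $g\in\pi$,
then the lift of $g$ which starts at $x$ ends at a point $g(x)\in A$.
Closing up this lift with the connecting paths gives $g|_x\in\pi$. The
rule $g(xw)=g(x)\,g|_x(w)$ defines an action of $\pi$ on $A^*$. Its
kernel $K$ consists of the loops all of whose iterated lifts are
closed, and $\IMG(f)=\pi/K$. The selfsimilarity complex of $f$ is that
of $\IMG(f)$.

A change of connecting paths multiplies each $g|_x$ on both sides by
elements of a finite set. This does not affect whether $\IMG(f)$ is
contracting \cite[Corollary 2.11.7]{N}. Neither does replacing $f$ by
an isotopic map or by an iterate.

\emph{Curves.} A simple closed curve in $X$ is \emph{essential} if it
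is neither null-homotopic nor peripheral. A \emph{multicurve} is a
possibly empty union of disjoint, pairwise nonisotopic essential
curves. The \emph{iterated lifts} of a curve $\gamma$ are the
components of the sets $f^{-n}(\gamma)$ with $n\ge0$. The \emph{order}
of $\gamma$ is its order in $\IMG(f)$. It is the least common multiple
of the degrees with which the iterated lifts cover $\gamma$. In
particular, lifts of a curve of finite order have finite order.

A peripheral curve about a point $a$ outside the critical cycles has
finite order, because an orbit segment ending at $a$ passes through
each critical point at most once.

A curve $\delta$ which is not null-homotopic is \emph{periodic with
degree $k$} if, for some $n\ge1$, a component of $f^{-n}(\delta)$ is
isotopic to $\delta$ and covers $\delta$ with degree $k$. A \emph{Levy
curve}, called a Levy obstruction in \cite{FPP}, is an essential curve
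which is periodic with degree $1$. It is \emph{unbounded} if one of its
iterated lifts, possibly a peripheral one, is periodic with degree at
least $2$.

\emph{Subsurfaces and their groups.} For a connected set
$Y\subseteq S^2$, the \emph{group of $Y$} is the image $\pi(Y)$ of
$\pi_1(Y\setminus P)$ in $\pi$. It is defined up to conjugacy. The
group of a marked point is the group of a peripheral curve about it.
The \emph{lifts} of $H=\pi(Y)$ are the groups of the components of
$f^{-1}(Y)$. Up to conjugacy, they are the groups
$\{g|_x:g\in H,\ g(x)=x\}$, so they depend only on $H$. A subgroup
\emph{lies over} $Y$ if it is the group of a component of $f^{-n}(Y)$
for some $n\ge0$.

By a \emph{subsurface} we mean a compact connected surface in $X$ with
no null-homotopic boundary curve. Its fundamental group injects into
$\pi$, and subsurfaces with conjugate groups are isotopic. A subsurface
$S$ is a \emph{Levy subsurface} if, for some $n\ge1$, a component of
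$f^{-n}(S)$ is isotopic to $S$ and covers $S$ with degree $1$. Annuli
are allowed.

Let $\Theta\subseteq X$ be a finite connected graph. Thickening
$\Theta$ and adding the complementary disks which miss $P$ gives a disk
or a subsurface with group $\pi(\Theta)$. So $\pi(\Theta)$ has rank at
most $|P|-1$. Nested subsurfaces with equal Euler characteristics
differ by collars. Therefore
\begin{equation}\label{eq:rank}
\Theta\subseteq\Theta'\text{ and }
\operatorname{rank}\pi(\Theta')\le\operatorname{rank}\pi(\Theta)
\quad\Longrightarrow\quad \pi(\Theta)=\pi(\Theta'),
\end{equation}
where both groups are based at a point of $\Theta$.

\emph{Torus quotients.} Suppose that the orbifold of $f$ has signature
$(2,2,2,2)$. After forgetting the marked points which are not
postcritical, $f$ is equivalent to the quotient of an affine map of the
plane by the group $\bZ^2\rtimes\{\pm1\}$ \cite[\S 9]{DH}. The linear
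part is an integer matrix $T$ whose determinant is the degree of $f$.
We call its eigenvalues, which are defined up to a common sign, the
eigenvalues of $f$. A loop representing a translation has a closed lift
under $f^n$ if and only if the translation vector is $T^nw$ for some
$w\in\bZ^2$. In that case all of its lifts under $f^n$ are closed, and
they represent translations by $\pm w$.

\emph{Return maps and saddles.} Let $S$ be a component of the
complement in $S^2$ of a multicurve. Form $Q_S\subseteq P$ by keeping
$P\cap S$ and one marked point in each component of $S^2\setminus S$.
Then $\pi_1(S^2\setminus Q_S)\cong\pi(S)$, and so the inclusion of $X$
in $S^2\setminus Q_S$ induces a retraction
\[
r_S\colon\pi\to\pi(S).
\]
Suppose that a component $S'$ of $f^{-1}(S)$ is contained in $S$, and
that every component of $S^2\setminus S'$ contains at most one point of
$Q_S$. Extend $f|S'$ over each of these disks by coning, with the cone
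point mapping into $Q_S$. If the disk contains a point of $Q_S$, use it
as the cone point. The result is the \emph{return map} $f_S$. It is a
homeomorphism or a Thurston map with marked set $Q_S$.

We call $S$ a \emph{saddle} of $f$ if some map isotopic to an iterate
of $f$ has a return map on $S$ which is a Thurston map of signature
$(2,2,2,2)$ with an eigenvalue of modulus less than $1$. The case
$S=S^2$ is allowed.

\section{The selfsimilarity complex}\label{sec:selfsim}

In this section $G$ is an arbitrary finitely generated selfsimilar
group.

\begin{thm}\label{thm:converse}
The group $G$ is contracting if and only if its selfsimilarity complex
$\Sigma$ is Gromov hyperbolic.
\end{thm}

That contraction implies hyperbolicity is Nekrashevych's theorem
\cite[Theorem 3.8.6]{N}. For the rest of the section we assume that
$\Sigma$ is hyperbolic. This controls how far a deep section moves each
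point, but not its word length. To pass from one to the other we bound
the groups of germs. Finiteness of these groups is a known consequence
of contraction \cite{N2}; here we obtain it first and deduce
contraction from it.

Let $\sigma$ delete the first letter of a word and fix the empty word.
For two finite or infinite words, let $d(u,u')$ be the least word
length of an element of $G$ taking $u$ to $u'$. Choose an integer
$\kappa\ge1$ which bounds the lengths of the sections of the generators
at single letters. Then $d(\sigma u,\sigma u')\le\kappa\,d(u,u')$.

\begin{lemma}\label{lemma:shift}
There are positive integers $\delta$ and $M$ with the following
property. If $\xi,\xi'\in A^\omega$ and $n\ge d(\xi,\xi')+\delta$, then
$d(\sigma^n\xi,\sigma^n\xi')\le M$.
\end{lemma}

\begin{proof}
First let $u$ and $u'$ be finite words of the same length. The vertical
paths from them to the empty word are geodesics. Since triangles in
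$\Sigma$ are thin, there is an integer $\delta\ge1$, depending only on
$\Sigma$, such that $\sigma^ku$ and $\sigma^ku'$ are joined by a path
of length at most $\delta$ whenever $k\ge d(u,u')$. Project this path
to the level of $\sigma^{k+\delta}u$. This deletes at most $2\delta$
letters from each vertex. Vertical edges collapse, and each horizontal
edge becomes a horizontal path of length at most $\kappa^{2\delta}$. So
the assertion holds for finite words with $M=\delta\kappa^{2\delta}$.

Apply this to the prefixes of $\xi$ and $\xi'$. Only finitely many
elements have length at most $M$, so one of them works for arbitrarily
long prefixes. It takes $\sigma^n\xi$ to $\sigma^n\xi'$.
\end{proof}

The \emph{group of germs} at $\xi\in A^\omega$ is the stabilizer of
$\xi$ modulo the elements which are the identity near $\xi$.

\begin{lemma}\label{lemma:germs}
For every $m$ there is an integer $N(m)$ such that, for every $\xi$,
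every subgroup of the group of germs at $\xi$ with $m$ generators has
order at most $N(m)$.
\end{lemma}

\begin{proof}
Let $b$ be the number of elements of $G$ of length at most $M$. Suppose
that $g_1,\dots,g_m$ fix $\xi$, and let $v$ be a prefix of $\xi$. The
map $g\mapsto g|_v$ is a homomorphism on
$\langle g_1,\dots,g_m\rangle$. Let $H$ be its image. If $v$ is long
enough, then Lemma~\ref{lemma:shift} shows that every product of at
most $b$ of the elements $(g_i|_v)^{\pm1}$ moves every point of
$A^\omega$ a distance at most $M$.

If an orbit of $H$ had more than $b$ points, then these products would
carry one of its points to at least $b+1$ different points. A ball of
radius $M$ is too small for this. So Lemma~\ref{lemma:orbits} bounds
$|H|$ in terms of $m$ and $b$. An element which fixes $v$ and has
trivial section there has trivial germ at $\xi$. Hence the group
generated by the germs of the $g_i$ is a quotient of $H$.
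\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Define the \emph{width} of a word $s_l\cdots s_1$ in the generators and
their inverses to be the maximum of $d(\xi,s_i\cdots s_1\xi)$ over all
$i$ and all $\xi\in A^\omega$. It is at most $l$.

We first show that deep sections have small width. Set $n=2M+\delta$.
Cutting a shortest path into segments of length at most $2M$ and
applying Lemma~\ref{lemma:shift} gives
\[
d(\sigma^n\xi,\sigma^n\xi')\le \tfrac12 d(\xi,\xi')+M.
\]
Suppose that $g$ is represented by a word $s_l\cdots s_1$ of width $W$,
and let $v\in A^n$. Then $g|_v$ is a product of sections of the $s_i$.
Write each of them as a word of length at most $\kappa^n$. The
trajectory of a point $\eta$ under the resulting word stays within
$\kappa^n$ of the points $\sigma^n(s_i\cdots s_1(v\eta))$. So this word
has width at most $W/2+M+\kappa^n$. Set $W_0=2(M+\kappa^n)+1$. By
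iteration, for every $g$ and all large $k$, the sections of $g$ at
words of length $kn$ are represented by words of width at most $W_0$.

Next we show that an element $h$ represented by such a word agrees
locally with short elements. Fix $\xi$, and let $\Gamma$ be the
subgraph of the Schreier graph of its orbit spanned by the ball of
radius $W_0$ about $\xi$. The number of edges of $\Gamma$ is at most a
constant $m$ independent of $\xi$. So $\pi_1(\Gamma,\xi)$ is generated
by at most $m$ loops of length at most $2W_0+1$. By
Lemma~\ref{lemma:germs}, every loop in $\Gamma$ at $\xi$ defines the
same germ as a product of at most $N(m)$ of these loops and their
inverses. The trajectory of $\xi$ under the word for $h$ lies in
$\Gamma$, and it can be closed up by a path of length at most $W_0$.
Hence $h$ agrees near $\xi$ with an element of the ball $B\subseteq G$
of radius $N(m)(2W_0+1)+W_0$.

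Finally, let $B_j$ be the set of elements of $G$ which agree with some
element of $B$ on each cylinder $wA^\omega$ with $w\in A^j$. These sets
increase with $j$, and they are finite because the action is faithful.
By compactness, every element $h$ as above lies in some $B_j$. Since
$B$ is finite, there are a positive multiple $q$ of $n$ and an integer
$D$ such that $h|_v\in B_D$ for all $h\in B$ and $v\in A^q$. If $g$
agrees with $h\in B$ on $vwA^\omega$, then $g|_v$ agrees with $h|_v$ on
$wA^\omega$. Therefore
\[
g\in B_j\text{ and }v\in A^q\quad\Longrightarrow\quad
g|_v\in B_{\max(j-q,\,D)}.
\]
Now let $g\in G$. For some $k$ and $j$, all sections of $g$ at words of
length $kq$ lie in $B_j$. So for all sufficiently large $k$ they lie in
the finite set $B_D$. Thus $G$ is contracting.
\end{proof}

\section{Levy subsurfaces}\label{sec:levy}

We return to a Thurston map $f$. The first lemma shows that the
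boundary of a Levy subsurface determines whether its group has finite
image in $\IMG(f)$.

\begin{lemma}\label{lemma:levy}
Let $S$ be a Levy subsurface.
\begin{enumerate}
\item Every boundary curve of $S$ is a Levy curve or is peripheral
about a point outside the critical cycles. Unless $S$ is a peripheral
annulus, at least one is a Levy curve.
\item Only finitely many conjugacy classes of subgroups lie over $S$.
\item If the essential boundary curves of $S$ have finite order, then
every subgroup lying over $S$ has finite image in $\IMG(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup has finitely many lifts, and if its image in $\IMG(f)$ is
finite, then so are theirs. So we may pass to an iterate. After an
isotopy, we may assume that $S$ is a component of $f^{-1}(S)$ and that
$f|S$ is a homeomorphism.

This homeomorphism permutes the boundary curves, so each is periodic
with degree $1$. If they are all peripheral and $S$ is not an annulus,
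then $\pi(S)=\pi$. Then $f^{-1}(S)$ is connected and $f$ has degree
$1$, which is false. Statement 1 follows.

Every component of $f^{-n}(S)$ is also a component of $f^{-n-1}(S)$. So
all of these components, for all $n$, are pairwise equal or disjoint.
Their boundary curves therefore fall into finitely many isotopy
classes, which gives statement 2.

For statement 3, call a component \emph{large} if its group has rank at
least $2$. By additivity of the Euler characteristic, at most $|P|-2$
components are large. Let $W$ be any component. The components
$W,f(W),f^2(W),\dots$ are distinct until they reach $S$. So either $W$
reaches $S$ within $|P|$ steps, or it passes through a component $V$
which is not large and which reaches $S$ within $|P|$ steps. There are
finitely many such $V$. The group $\pi(V)$ is trivial or generated by a
boundary curve of $V$. That curve is an iterated lift of a boundary
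curve of $S$, so it has finite order. The degree of $W\to V$ is the
size of an orbit of $\pi(V)$, so it is at most this order.

The degrees of the coverings $W\to S$ are therefore bounded. These
degrees are the sizes of the orbits of $\pi(S)$ on $A^*$. By
Lemma~\ref{lemma:orbits}, the image of $\pi(S)$ is finite. Hence so are
the images of its iterated lifts.
\end{proof}

\begin{cor}\label{cor:order}
A Levy curve has infinite order if and only if it is unbounded.
\end{cor}

\begin{proof}
A curve which is periodic with degree $k\ge2$ has iterated lifts of
degrees $k,k^2,\dots$. So an unbounded Levy curve has infinite order.

Conversely, let $\gamma$ be a Levy curve of infinite order. Then there
are chains of successive lifts of $\gamma$ with arbitrarily many steps
of degree at least $2$. Null-homotopic curves lift with degree $1$, so
each such step starts at a homotopically nontrivial curve. By statement
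2 of Lemma~\ref{lemma:levy}, applied to an annulus about $\gamma$, some
chain has two such steps starting at isotopic curves. The first of
these curves is periodic with degree at least $2$.
\end{proof}

\emph{Persistent graphs.} Let $x\in X$ be a fixed point of $f$, and use
it as the basepoint. Let $G_x\subseteq\pi$ be the group of loops whose
lift at $x$ under $f^n$ is closed for every $n$. Lifting at $x$ defines
an endomorphism $\phi$ of $G_x$. A finite connected graph
$\Theta\subseteq X$ containing $x$ is \emph{persistent} if
$\pi(\Theta)\subseteq G_x$. Equivalently, for every $n$ the component
$\Theta_n$ of $f^{-n}(\Theta)$ containing $x$ maps homeomorphically to
$\Theta$. In that case $\Theta_n$ is persistent and
$\pi(\Theta_n)=\phi^n(\pi(\Theta))$.

A union of persistent graphs need not be persistent, because their
intersections create new loops. The next lemma shows that this defect
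disappears under lifting.

\begin{lemma}\label{lemma:persist}
Let $W$ be a finite connected graph with a basepoint. Let
$w_0\colon W\to X$ be a map taking the basepoint to $x$ and $\pi_1(W)$
into $G_x$. Let $w_n$ be its lift at $x$ under $f^n$. Then $w_n(W)$ is
persistent for all large $n$.
\end{lemma}

\begin{proof}
Subdivide so that $w_0$ is a simplicial map onto its image. Then $w_n$
is a simplicial map into the graph $f^{-n}(w_0(W))$. It determines a
partition of the finite set of vertices and edges of $W$. Since
$f\circ w_{n+1}=w_n$, each partition refines the previous one, so they
are eventually equal. From then on $f$ maps $w_{n+1}(W)$
homeomorphically to $w_n(W)$.
\end{proof}

\begin{prop}\label{prop:attract}
There is a persistent graph $\Theta$ whose group $H_x=\pi(\Theta)$ has
the following properties.
\begin{enumerate}
\item $\phi(H_x)=H_x$.
\item If $g\in G_x$, then $\phi^n(g)\in H_x$ for all large $n$.
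\item $H_x$ is trivial or is the group of a Levy subsurface.
\end{enumerate}
\end{prop}

\begin{proof}
For a persistent graph $\Theta$, the ranks of the groups
$\phi^n(\pi(\Theta))$ do not increase, and they are at most $|P|-1$.
Choose $\Theta$ so that their limit $r$ is as large as possible.

Let $g\in G_x$. Apply Lemma~\ref{lemma:persist} to the wedge $W$ of
$\Theta$, $\Theta_1$ and a loop representing $g$. By the choice of $r$,
the group of $w_n(W)$ has rank at most $r$ for all large $n$. This
graph contains $\Theta_n$, $\Theta_{n+1}$ and a loop representing
$\phi^n(g)$. So \eqref{eq:rank} gives
\[
\phi^n(g)\in\pi(w_n(W))=\pi(\Theta_n)=\pi(\Theta_{n+1})
\]
for all large $n$. In particular, the groups $\pi(\Theta_n)$ are
eventually constant. Replacing $\Theta$ by a suitable $\Theta_n$ gives
statements 1 and 2.

If $H_x$ is nontrivial, let $S$ be the subsurface obtained from
$\Theta$. The component $S'$ of $f^{-1}(S)$ containing $x$ has degree
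$1$, and its group is $\phi(H_x)=H_x$. Free groups of finite rank are
Hopfian, so $\pi_1(S')$ injects into $\pi$. Thus $S'$ is a subsurface
with the same group as $S$, and the two are isotopic.
\end{proof}

\begin{cor}\label{cor:unit}
If $f$ has signature $(2,2,2,2)$ and an eigenvalue of modulus $1$, then
$f$ has a Levy curve, whatever its marked set.
\end{cor}

\begin{proof}
Since $\det T\ge2$, the eigenvalue is $\pm1$, and it has an eigenvector
$w\in\bZ^2$. After an isotopy, $f$ has a fixed point $x\in X$. A loop
$g$ representing translation by $w$ lies in $G_x$, and every
$\phi^n(g)$ represents translation by $\pm w$. Peripheral loops have
finite order in the orbifold group, so $H_x$ is neither trivial nor
peripheral. Now apply statement 1 of Lemma~\ref{lemma:levy}.
\end{proof}

\section{The relative contraction theorem}\label{sec:relative}

Let $\cH$ be a finite family of subgroups of $\pi$. Let $\|\cdot\|$ be
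word length with respect to a finite generating set together with all
elements of all members of $\cH$. We say that $f$ is \emph{contracting
relative to $\cH$} if there is a constant $L$ with the following
property. For every finite set $F\subseteq\pi$, there are an integer
$n\ge1$ and connecting paths for $f^n$ such that
\[
\bigl\|g|_x\bigr\|\le L\qquad\text{for all }g\in F\text{ and }
x\in f^{-n}(p).
\]
The property is preserved if $\cH$ is enlarged or its members are
conjugated. It holds for $f$ if it holds for a map isotopic to an
iterate of $f$.

\begin{thm}\label{thm:relative}
Every Thurston map is contracting relative to a finite family $\cH$,
each member of which is the group of a marked point outside the
critical cycles, or lies over a Levy subsurface, or lies over a saddle.
\end{thm}

The proof occupies this section. Its input is the following result.
Statement 1 is due to Bartholdi and Dudko \cite[Theorem A]{BD}, and
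statement 2 to Selinger and Yampolsky \cite{SY}.

\begin{thm}\label{thm:known}
Let $h$ be a Thurston map with marked set $Q$ and no Levy curve.
\begin{enumerate}
\item If the signature of $h$ is not $(2,2,2,2)$, then $h$ is
equivalent, as a marked map, to a B\"ottcher expanding map.
\item If the signature is $(2,2,2,2)$ and no eigenvalue has modulus
$1$, then $h$ is equivalent, as a marked map, to the quotient of an
affine map.
\end{enumerate}
\end{thm}

We need only one property of a B\"ottcher expanding map $h$; see
\cite[\S 4]{BD} or \cite[\S 2]{FPP2}. Deleting suitable small open
disks about the points of the critical cycles leaves a compact set $Z$
with $h^{-1}(Z)\subseteq Z$, and $Z$ has a finite open cover $\cU$ such
that the diameters of the components of $h^{-n}(U)$, for $U\in\cU$,
tend uniformly to $0$. The quotient of an affine map whose eigenvalues
lie outside the unit circle has the same property, with $Z=S^2$. We
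call a marked map \emph{expandable} if it is equivalent to a map with
this property.

\begin{lemma}\label{lemma:halve}
Let $h$ be expandable. There is a subadditive function
$\lambda\colon\pi_1(S^2\setminus Q)\to[0,\infty)$ with the following
properties.
\begin{enumerate}
\item A set on which $\lambda$ is bounded has bounded word length
relative to the groups of the points of $Q$ outside the critical
cycles.
\item For every sufficiently high iterate of $h$ and any connecting
paths for it, there is a constant $c$ such that
$\lambda(g|_x)\le\frac12\lambda(g)+c$ for all $g$ and all letters $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $h$ itself has the property above. After refining
$\cU$, each of its members lies in a small disk which contains at most
one point of $Q$ and no point of a critical cycle. Let $\lambda(g)$ be
the least $m$ such that $g$ is represented in $Z\setminus Q$ by a
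concatenation of $m$ paths, each lying in a member of $\cU$. Statement
1 is then clear. Under a high iterate, every lift of two consecutive
such paths has diameter less than a Lebesgue number of $\cU$. This
gives statement 2.
\end{proof}

\emph{The multicurves $\Lambda$ and $C$.} We now replace $f$ by a
convenient map isotopic to an iterate. Let $\Lambda$ be a maximal
multicurve consisting of Levy curves. After passing to an iterate, each
curve of $\Lambda$ has a lift of degree $1$ which is isotopic to it as
an oriented curve. These lifts are disjoint. So after an isotopy we may
assume that
\[
f|\Lambda\text{ is the identity.}
\]
The sets $f^{-n}(\Lambda)$ now increase with $n$, and so their
essential components fall into finitely many isotopy classes. After
passing to an iterate, all of these classes occur in $f^{-1}(\Lambda)$.
Choose a multicurve $C$ representing all of them, with
\[
\Lambda\subseteq C\subseteq f^{-1}(\Lambda).
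\]
Then $C\subseteq f^{-1}(C)$, and every essential iterated lift of a
curve of $C$ is isotopic to a curve of $C$.

\emph{The pieces.} A \emph{piece} is a component $S$ of
$S^2\setminus C$. Every curve of $f^{-1}(C)$ in the closure of $S$
bounds a disk containing at most one point of $Q_S$. Since $|Q_S|\ge3$,
these disks are nested or disjoint. The complement of their union is a
component $S'\subseteq S$ of $S^2\setminus f^{-1}(C)$. We call it the
\emph{main component} in $S$. Its image is a piece, which we denote by
$f_*S$. This construction is compatible with iteration. So after
passing to an iterate, we may assume that $f_*\circ f_*=f_*$ and that
all periodic points in $P$ are fixed.

A \emph{fixed piece}, that is, a piece with $f_*S=S$, has a return map
$f_S$. A Levy curve of $f_S$ could be drawn in $S$, and it would be a
Levy curve of $f$ which is not isotopic to a curve of $C$. This would
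contradict the maximality of $\Lambda$. So Theorem~\ref{thm:known} and
Corollary~\ref{cor:unit} leave three possibilities: $f_S$ is a
homeomorphism, $S$ is a saddle, or $f_S$ is expandable. In the first
case, a compact core of $S\setminus P$ is a Levy subsurface. We pass to
an iterate once more, so that statement 2 of Lemma~\ref{lemma:halve}
holds for each expandable return map itself. The map $f$ will not be
changed again.

\emph{The Levy subsurfaces $W_\gamma$.} Choose a point $x_\gamma$ on
each curve $\gamma$ of $\Lambda$. The group $H_{x_\gamma}$ of
Proposition~\ref{prop:attract} contains the class of $\gamma$, so it is
the group of a Levy subsurface $W_\gamma$.

\begin{lemma}\label{lemma:boundary}
Every essential boundary curve of $W_\gamma$ is isotopic to a curve of
$\Lambda$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the graph given by Proposition~\ref{prop:attract}.
Since $f|\Lambda$ is the identity, the compact sets
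$\Theta_n\cap\Lambda$ decrease. Let $\Lambda'$ be the union of the
curves of $\Lambda$ which meet every $\Theta_n$. Each of these curves
contains a point which lies in every $\Theta_n$. Attach the curves to
$\Theta$ at these points to form an abstract graph $W$. The natural map
$W\to X$ lifts at $x_\gamma$ under every $f^n$, with image
$\Theta_n\cup\Lambda'$.

By Lemma~\ref{lemma:persist} and Proposition~\ref{prop:attract}, the
group of $\Theta_n\cup\Lambda'$ is $H_{x_\gamma}$ for all large $n$.
For large $n$ this graph also misses $\Lambda\setminus\Lambda'$. So the
boundary of $W_\gamma$ can be made disjoint from $\Lambda$. Its
essential components are Levy curves, and $\Lambda$ is maximal.
\end{proof}

\emph{The family $\cH$.} Take one subgroup from each conjugacy class of
the following kinds:
\begin{enumerate}
\item the groups of the marked points outside the critical cycles;
\item the groups lying over the subsurfaces $W_\gamma$, or over annuli
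about the curves of $\Lambda$;
\item the groups lying over the fixed pieces which are saddles or whose
return maps are homeomorphisms.
\end{enumerate}
By Lemma~\ref{lemma:boundary}, every nontrivial group on this list is
the group of a marked point, of a curve of $C$, or of a connected union
of closed pieces. So we obtain a finite family $\cH$ of the form
required by Theorem~\ref{thm:relative}. Up to conjugacy, it contains
the groups of all curves of $C$ and all nontrivial lifts of its own
members.

\emph{Lengths of paths.} Take $p\notin C$, and fix a tree in $S^2$
which contains $P$ but not $p$. For every $z\in X$, choose a path
$\ell_z$ from $p$ to $z$ which misses the tree except possibly at $z$.
Closing up a path $\alpha$ in $X$ with these paths gives
$[\alpha]\in\pi$. Write $\|\alpha\|=\|[\alpha]\|$. This length is
subadditive under concatenation, and it depends only on the homotopy
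class of $\alpha$ with fixed endpoints.

If $Y\subseteq X$ is a connected polyhedral set, then any two of its
points are joined in $Y$ by a path $\beta$ with $[\beta]$ in a finite
set depending only on $Y$. This has two consequences.
\begin{enumerate}
\item[(a)] If $\pi(Y)$ is trivial or conjugate into a member of $\cH$,
then the paths in $Y$ have bounded length.
\item[(b)] There is a constant $\kappa$ such that
$\|\alpha'\|\le\kappa\|\alpha\|+\kappa$ whenever $\alpha'$ is a lift of
$\alpha$ under $f$.
\end{enumerate}
To see (b), note that by (a) the lifts of the paths $\ell_z$, of the
finitely many generators, and of the loops in members of $\cH$ all have
bounded length.

We say that a path \emph{lies in a piece} if it misses $C$ except
possibly at its endpoints. Since $C\subseteq f^{-1}(C)$, the lifts of
such a path also lie in pieces.

\begin{lemma}\label{lemma:piece}
\mbox{}
\begin{enumerate}
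\item For every $L$ there is $L'$ such that if $\alpha$ lies in a piece
and $\|\alpha\|\le L$, then all iterated lifts of $\alpha$ have length
at most $L'$.
\item There is $L_0$ such that if $\alpha$ lies in a piece, then for
all large $n$ the lifts of $\alpha$ under $f^n$ have length at most
$L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a lift under $f$ \emph{main} if its interior lies in a main
component. Every other component of $S^2\setminus f^{-1}(C)$ lies in
one of the disks removed in the construction of a main component. Its
group is therefore contained in the group of a curve of $f^{-1}(C)$. By
(a), the lifts which are not main have uniformly bounded length.

Since $f_*\circ f_*=f_*$, a path in a piece which is not fixed has no
main lift. So in a sequence of consecutive main lifts, all paths but
the last lie in one fixed piece. In view of (b), it suffices to prove
both statements for sequences of main lifts within one fixed piece $S$.
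Indeed, a general sequence either consists of main lifts, or can be
restarted, with bounded length, at its last lift which is not main.

If $\pi(S)$ is conjugate into a member of $\cH$, then we are done by
(a). Suppose that it is not. Then $f_S$ is expandable. Let $\lambda$ be
the function on $\pi(S)$ given by Lemma~\ref{lemma:halve}. Choose a
peripheral subgroup of $\pi(S)$ for each point of $Q_S$. Let $\cP$
consist of those which are conjugate in $\pi$ to members of $\cH$,
together with the trivial group. Lifts of members of $\cP$ under $f_S$
are conjugate to members of $\cP$.

The group of every point $a\in Q_S$ outside the critical cycles of
$f_S$ belongs to $\cP$. This is clear unless $a\in S$ is a fixed
critical point of $f$. In that case $a\notin S'$, since otherwise it
would be a fixed critical point of $f_S$. So a curve of $f^{-1}(C)$ is
peripheral about $a$, and again its group is in $\cP$.

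Let $\Pi(m,R)$ be the set of products
\[
g_0u_1g_1\cdots u_mg_m
\]
in which $\lambda(g_i)\le R$ and each $u_i$ lies in a member of $\cP$.
By the previous paragraph and statement 1 of Lemma~\ref{lemma:halve},
$\|\cdot\|$ is bounded on $\Pi(m,R)$. Conversely, every subset of
$\pi(S)$ on which $\|\cdot\|$ is bounded lies in some $\Pi(m,R)$. To
see this, note that every nontrivial member of $\cH$ is either the
group of a marked point in $S$ or is carried by a component of
$S^2\setminus S$. So the retraction $r_S$ takes it into a conjugate of
a member of $\cP$. Now apply $r_S$ to a product of boundedly many
generators and elements of members of $\cH$.

Closing up a path $\alpha$ in $S$ by connecting paths within $S$,
chosen in the same way as the $\ell_z$, gives an element
$\langle\alpha\rangle\in\pi(S)$. It differs from $[\alpha]$ by
multiplication on both sides by elements of a finite set. There is a
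finite set $E\subseteq\pi(S)$ with the following two properties, where
sections are taken with respect to $f_S$. If $\alpha'$ is a main lift
of $\alpha$ in $S$, then
\[
\langle\alpha'\rangle\in E\,\bigl(\langle\alpha\rangle|_x\bigr)\,E
\]
for some letter $x$. If $u$ lies in a member of $\cP$, then every
$u|_x$ lies in $EUE$ for some $U\in\cP$. Increase the constant $c$ of
Lemma~\ref{lemma:halve} so that it also bounds $\lambda$ on $E$. The
product rule for sections gives
\[
\langle\alpha\rangle\in\Pi(m,R)\quad\Longrightarrow\quad
\langle\alpha'\rangle\in\Pi(m,R/2+3c).
\]
So $\Pi(m,R)$ is preserved when $R\ge6c$, which proves statement 1.
Every $\langle\alpha\rangle$ lies in some $\Pi(0,R)$, so the successive
main lifts of $\alpha$ eventually lie in $\Pi(0,6c+1)$. This gives
statement 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
We find a constant $L$ such that, for every loop $\alpha$ at $p$ and
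all large $n$, every lift of $\alpha$ under $f^n$ has length at most
$L$. The theorem then follows by using the paths $\ell_z$ with
$z\in f^{-n}(p)$ as connecting paths.

After a homotopy, $\alpha$ meets $\Lambda$ at only finitely many
parameter values, and only at the points $x_\gamma$. Suppose that a
lift $\alpha'$ of $\alpha$ under an iterate has $\alpha'(t)\in\Lambda$.
Since $f$ fixes this point, $\alpha'(t)=\alpha(t)$. So the lifts which
meet $\Lambda$ belong to finitely many sequences, one for each $t$ with
$\alpha(t)\in\Lambda$. The $j$th term $\alpha_{t,j}$ of this sequence
is the lift under $f^j$ with $\alpha_{t,j}(t)=\alpha(t)$.

We first bound these lifts. Fix $t$. The finite set of parameters at
which $\alpha_{t,j}$ meets $\Lambda$ decreases with $j$, so it is
eventually constant. From then on, cut $\alpha_{t,j}$ as follows. Start
at its first visit to $\Lambda$, and cut off the loop which ends at its
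last visit to the same point. Then repeat with the rest of the path. If
$\Lambda$ has $k$ components, this expresses $\alpha_{t,j}$ as a
concatenation of at most $k$ loops based at points $x_\gamma$ and at
most $k+1$ paths whose interiors miss $\Lambda$. The cutting parameters
do not depend on $j$.

Each of the loops lifts to a loop at $x_\gamma$ forever, so by
Proposition~\ref{prop:attract} it eventually lies in $H_{x_\gamma}$.
Each of the other paths lies in a piece after one more lift, because
$C\subseteq f^{-1}(\Lambda)$. So it eventually has length at most
$L_0$. Hence there are a constant $L_1$, independent of $\alpha$, and
an integer $j_0$, depending on $\alpha$, such that
\[
\|\alpha_{t,j}\|\le L_1\qquad\text{for all $t$ and all $j\ge j_0$.}
\]

Now let $\alpha^n$ be any lift of $\alpha$ under $f^n$ with $n>j_0$,
and set $\alpha^j=f^{n-j}\circ\alpha^n$. Suppose first that
$\alpha^{j_0}$ misses $\Lambda$. Then $\alpha^{j_0+1}$ lies in a piece,
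and it is one of finitely many paths. By statement 2 of
Lemma~\ref{lemma:piece}, $\|\alpha^n\|\le L_0$ once $n$ exceeds a bound
depending only on $\alpha$.

Otherwise, let $j$ be the largest index with $j_0\le j\le n$ for which
$\alpha^j$ meets $\Lambda$. Then $\|\alpha^j\|\le L_1$. By (b), the
next two lifts have length bounded independently of $\alpha$. This
finishes the proof if $n\le j+2$. If $n>j+2$, then $\alpha^{j+2}$ lies
in a piece, and statement 1 of Lemma~\ref{lemma:piece} bounds
$\|\alpha^n\|$ independently of $\alpha$ and $n$.
\end{proof}

\section{The hyperbolicity theorem}\label{sec:main}

We prove contraction of $\IMG(f)$ in a form which can be verified by a
finite computation. A \emph{certificate} for $f$ consists of an iterate
$f^n$, connecting paths for it, and finite sets $R,N\subseteq\pi$ with
the following properties. Here $\ncl R$ is the normal closure of $R$,
and $x$ ranges over $f^{-n}(p)$.
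\begin{enumerate}
\item[(C1)] If $r\in R$, then $r(x)=x$ and $r|_x\in\ncl R$ for all $x$.
\item[(C2)] The set $N$ contains $1$ and a symmetric generating set. If
$g,h\in N$, then $(gh)|_x\in N\ncl R$ for all $x$.
\end{enumerate}

\begin{lemma}\label{lemma:cert}
If $f$ has a certificate, then $\IMG(f)$ is contracting.
\end{lemma}

\begin{proof}
Condition (C1) extends from $R$ to all of $\ncl R$, so
$\ncl R\subseteq K$. By (C2), in $\IMG(f)$ the sections of a product of
$2m$ elements of $N$ are products of $m$ elements of $N$, and the
sections of elements of $N$ lie in $N$. So for $f^n$, all sufficiently
deep sections of any element lie in the image of $N$.
\end{proof}

\begin{thm}\label{thm:main}
The following are equivalent for a Thurston map $f$.
\begin{enumerate}
\item The selfsimilarity complex of $f$ is Gromov hyperbolic.
\item The group $\IMG(f)$ is contracting.
\item The map $f$ has no unbounded Levy curve and no saddle.
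\end{enumerate}
They hold if and only if $f$ has a certificate.
\end{thm}

\begin{proof}
Statements 1 and 2 are equivalent by Theorem~\ref{thm:converse}.

Assume statement 3. We construct a certificate, which gives statement
2. Let $\cH$ be as in Theorem~\ref{thm:relative}. Each member is the
group of a marked point outside the critical cycles, or lies over one
of finitely many Levy subsurfaces. By statement 2 of
Lemma~\ref{lemma:levy}, we may enlarge $\cH$ by finitely many groups of
the same kinds so that every nontrivial lift of a member is conjugate
to a member. All Levy curves have finite order by
Corollary~\ref{cor:order}. So by statement 3 of Lemma~\ref{lemma:levy},
every $H\in\cH$ has finite image in $\IMG(f)$.

Thus $H\cap K$ has finite index in $H$, and so it is finitely
generated. Let $R$ be the union of finite generating sets of these
groups. An element of $R$ lies in $K$. Each of its nontrivial sections
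lies in $K$ and is conjugate into a member of $\cH$, so it lies in
$\ncl R$. Hence (C1) holds for every iterate and all connecting paths.
The members of $\cH$ have finite images in $\pi/\ncl R$. Therefore so
does the set $\{g:\|g\|\le L\}$, where $L$ is the constant of relative
contraction. Choose a finite set $N\subseteq\pi$ which represents this
image and contains $1$ and a symmetric generating set. Relative
contraction, applied to the set of products of two elements of $N$,
gives (C2).

Now assume statement 2. Let $g\in\pi$ represent a Levy curve. For a
suitable iterate and suitable connecting paths, there is a letter $x$
with $g(x)=x$ and $g|_x=g$. Every power of $g$ is then its own section
at arbitrarily long words. So $g$ has finite order in $\IMG(f)$, and
the curve is not unbounded.

Suppose that $S$ is a saddle. Replace $f$ by the map which has the
return map $f_S$. Put $p$ in $S$, and let $A'=A\cap S'$. Choose the
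connecting paths to the points of $A'$ inside $S$. Then $\pi(S)$
preserves $A'$, its sections at these letters lie in $\pi(S)$, and its
action on words in $A'$ is the iterated monodromy action of $f_S$.
Elements which are equal in $\IMG(f)$ act equally on these words. So
$\IMG(f_S)$ is contracting.

Let $T$ be the matrix of $f_S$. Its eigenvalues are irrational, since a
rational eigenvalue would be a nonzero integer. The group
$\bigcap_nT^n\bZ^2$ is mapped onto itself by $T$. It cannot have rank
$1$, by irrationality, or rank $2$, because $\det T\ge2$. So it is
trivial, and $\bZ^2$ embeds in $\IMG(f_S)$ with finite index. The
virtual endomorphism acts on translations by $\pm T^{-1}$, whose
spectral radius exceeds $1$. But the contraction ratio of a contracting
group is less than $1$ \cite[Proposition 2.11.11]{N}. This
contradiction gives statement 3.
\end{proof}

\begin{cor}\label{cor:fsr}
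Let $\cR$ be a finite subdivision rule whose subdivision map $f$ is a
Thurston map, marked by its postcritical set. The following are
equivalent.
\begin{enumerate}
\item The rule $\cR$ is graph hyperbolic.
\item The group $\IMG(f)$ is contracting.
\item The map $f$ has no unbounded Levy curve.
\end{enumerate}
When they hold, the boundary of the fat path subdivision graph is
homeomorphic to the limit space of $\IMG(f)$.
\end{cor}

\begin{proof}
The fat path subdivision graph is quasi-isometric to the selfsimilarity
complex \cite[Theorem 8.1]{FPP}. For a contracting group, the boundary
of that complex is the limit space \cite[Theorem 3.8.8]{N}. So it
suffices to show that $f$ has no saddle. We use the principle behind
\cite[Theorem 6.2]{FPP}, that lifting under a subdivision map does not
lengthen curves.

For a closed curve in $X$, consider the least number of times that a
homotopic curve crosses the $1$-skeleton of the subdivision complex.
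This number is comparable to the word length of its conjugacy class in
$\pi$. It does not increase on passing to a lift of degree $1$, because
$f$ maps the $1$-skeleton into itself.

Suppose that $S$ is a saddle with matrix $T$ and small eigenvalue
$\mu$. For each $n$, choose a nonzero $w\in\bZ^2$ with
$|T^nw|\le2|\mu|^n|w|$. Translation by $T^nw$ is represented by an
element of $\pi(S)$ of word length at most a constant times $|T^nw|$.
This element has a closed lift under $f_S^n$ representing translation
by $\pm w$. The conjugacy length of that lift in $\pi(S)$ is at least a
constant times $|w|$. The same is true in $\pi$, since $\pi(S)$ is a
finitely generated subgroup of a free group. For large $n$ this
contradicts the previous paragraph.
\end{proof}

\begin{ex}
Suppose that $|P|=4$ and that an essential curve $\gamma$ has a lift
under $f$ of degree $1$ which is isotopic to $\gamma$. Then all
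essential lifts of $\gamma$ are isotopic to $\gamma$. So $\gamma$ is
unbounded exactly when one of them has degree at least $2$ or some lift
is peripheral about a point of a critical cycle.

Floyd, Parry and Pilgrim observe that the eigenvalue of a Thurston
obstruction does not detect hyperbolicity
\cite[remarks following Example 7.5]{FPP}. Their nonhyperbolic rule has
an obstruction with eigenvalue $2$, and so does the hyperbolic rule
induced by $(x,y)\mapsto(2x,y)$. Corollary~\ref{cor:fsr} explains the
difference. The essential lifts have degrees $1,2,2$ in the first case
and $1,1$ in the second.
\end{ex}

\begin{ex}
Saddles cannot be omitted from Theorem~\ref{thm:main}. The matrix
$\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$ has
eigenvalues $2\pm\sqrt2$ and induces a Thurston map of degree $2$ with
four marked points. No rational slope is periodic, so there is no Levy
curve. The whole sphere is a saddle, so the selfsimilarity complex is
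not hyperbolic.
\end{ex}

\section{Algorithms}\label{sec:algo}

In this section a Thurston map is given by finite piecewise linear
data. The combinatorial description of a finite subdivision rule
provides such data.

\begin{thm}\label{thm:algo}
There is an algorithm which decides whether a Thurston map satisfies
the conditions of Theorem~\ref{thm:main}. In particular, graph
hyperbolicity is decidable for finite subdivision rules whose
subdivision maps are Thurston maps.
\end{thm}

\begin{proof}
Run two searches in parallel.

The first enumerates candidates for a certificate, together with
expressions as products of conjugates of elements of $R^{\pm1}$ which
witness the memberships in (C1) and (C2). Sections are computed by
lifting paths, and the resulting identities are checked in the free
group $\pi$. This search halts if and only if $f$ has a certificate.

The second looks for an obstruction. It enumerates simple closed curves
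and finite chains of their lifts. Isotopy of curves is decidable, so it
finds an unbounded Levy curve if there is one. It also enumerates
integers $n$, piecewise linear homeomorphisms $h$ isotopic to the
identity, and components $S$ of complements of multicurves. For each it
checks whether $f^n\circ h$ has a return map on $S$ of signature
$(2,2,2,2)$. If so, it computes the eigenvalues from the action on the
homology of the covering torus. Thus it finds a saddle if there is one.
For subdivision maps this second part can be omitted.

By Theorem~\ref{thm:main}, exactly one of the two searches halts.
\end{proof}

Some special feature of Thurston maps is necessary for such a result.
Bartholdi and Mitrofanov \cite{BM} proved that no algorithm decides
whether a given element of a group generated by a finite automaton has
finite order, even when the group is known to be contracting. The
following is a short consequence.

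\begin{prop}\label{prop:undec}
No algorithm decides whether the group generated by a finite automaton
has a hyperbolic selfsimilarity complex.
\end{prop}

\begin{proof}
Let $G$ be a contracting automaton group over $A$, and let $g\in G$.
Add a letter $*$ to the alphabet, and let $G$ fix $*$ with trivial
section there. Define $h$ by $h(*w)=*\,h(w)$ and $h(xw)=x\,g(w)$ for
$x\in A$. Then $h$ has the same order as $g$, and we can compute a
finite automaton which generates $G'=\langle G,h\rangle$.

Sections of elements of $G'$ at $*$ lie in $\langle h\rangle$, and
their sections at letters of $A$ lie in $G$. If $g$ has finite order,
then the powers of $h$ have only finitely many sections, and so $G'$ is
contracting. If $g$ has infinite order, then $G'$ is not contracting,
since $h^k|_*=h^k$ for all $k$. By Theorem~\ref{thm:converse}, the
selfsimilarity complex of $G'$ is hyperbolic if and only if $g$ has
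finite order.
\end{proof}

Two natural problems are left open.

\begin{enumerate}
\item Can graph hyperbolicity be decided in time polynomial in the size
of the subdivision rule?
\item Which spaces occur as limit spaces of contracting iterated
monodromy groups of Thurston maps with Levy curves?
\end{enumerate}

\end{document}
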